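\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{\bf On the superposition of plane waves in matter field\\
equations with torsion and an exact exclusion rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\textbf{PACS}: 04.20.Cv $\cdot$ 04.20.Gz $\cdot$ 03.65.Pm
\end{center}
\begin{abstract}
We determine all finite sums of plane waves that solve the Dirac equation
with torsional self-interaction in flat spacetime: up to symmetries they form
five explicit families. As a consequence, a solution of positive frequency
consists of one, two or six waves. Two waves must have opposite spins along
their relative motion. Six waves require a density above a critical value,
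and for the repulsive interaction this threshold is sharp.
\end{abstract}

\section*{Introduction}
Torsion gives the Dirac field a cubic self-interaction \cite{hd}. Fabbri
\cite{f1} found single plane waves of the resulting equation and, observing
that each is a sum of two states of opposite spin, proposed that torsion
reproduces the exclusion principle dynamically; a non-relativistic argument
to the same effect is in \cite{f2}. Later work has studied single plane waves
\cite{kv}, noted that superposition fails in general \cite{gp}, and
constructed singular exact solutions \cite{fc}. To our knowledge it has not
been determined which waves can be superposed. Here we answer this for any
finite number of waves, with no assumption on momenta, spins or amplitudes.
We first set up the geometry in momentum space, then solve the field
equations for each possible effective mass, and finally collect the
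classification (Theorem \ref{T1}) and the exclusion rule it implies
(Theorem \ref{T2}).

\section{Geometric Foundations in Momentum Space}
As for the plane waves of \cite{f1}, we take a classical commuting spinor in
flat spacetime of signature $(+,-,-,-)$, with no gauge potential:
\begin{equation}
i\gamma^\mu\partial_\mu\psi-\lambda(\overline\psi\gamma_\mu\psi)\gamma^\mu\psi
-m\psi=0.
\label{hd}
\end{equation}
There $\lambda=3/16$; we allow any real $\lambda\neq0$ and any $m>0$. A
pseudoscalar mass can be removed by a constant chiral rotation. In chiral
components $\psi=(L,R)$ the Fierz identities turn (\ref{hd}) into
\begin{equation}
i\bar\sigma^\mu\partial_\mu L=M^*R,\qquad i\sigma^\mu\partial_\mu R=ML,\qquad
M=m+2\lambda L^\dagger R.
\label{ch}
\end{equation}
The proper density, that is the length of the current, is
$\nu=2|L^\dagger R|=|M-m|/|\lambda|$.

For a vector $k$ we write $\hat k=k^0+\vec k\cdot\vec\sigma$,
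$\check k=k^0-\vec k\cdot\vec\sigma$, $k_\pm=k^0\pm k^3$ and
$e_k=\exp(-ik\cdot x)$. Charge conjugation is
$\psi^c=(\varepsilon R^*,-\varepsilon L^*)$ with $\varepsilon=i\sigma_2$; it
preserves the first two equations (\ref{ch}) for a given function $M$. For
two spinors put $\omega_L=\det(L_1,L_2)$ and $\omega_R=\det(R_1,R_2)$. Then
\begin{equation}
\omega_R(\psi,\psi^c)=L^\dagger R,\qquad
\omega_L(\psi,\psi^c)=-(L^\dagger R)^*.
\label{om}
\end{equation}
Hence (\ref{hd}) is invariant under the group $SU(1,1)$ of maps
$\psi\mapsto a\psi+a'\psi^c$ with $|a|^2-|a'|^2=1$, a symmetry known from the
scalar interaction \cite{g,bc}.

By a \emph{sum} we mean a finite combination $F=\sum F_pe_p$ with distinct
real $p$ and non-zero amplitudes $F_p$. The terms are its \emph{modes}, the
$p$ its \emph{momenta}, and $N(F)$ is their convex hull. For a linear form
$w$, the \emph{height} $h_F(w)$ is the maximum of $w$ on $N(F)$, and the
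\emph{top part} $F^w$ consists of the modes attaining it. Convex hulls of
Fourier supports were used to classify Euler flows in \cite{ehs,ky}.

Finitely many scalar sums always lie in a ring of Laurent polynomials, which
has unique factorization and whose units are the monomials. Also
$N(fF)=N(f)+N(F)$ for a scalar $f\neq0$. A two-component sum $s$ is
\emph{primitive} if its components are coprime; then $\det(\Theta,s)=0$
implies that $\Theta$ is a scalar sum times $s$. Two modes with independent
amplitudes form a primitive sum. We shall constantly use that
$\det(L_1^w,L_2^w)=0$ whenever $\det(L_1,L_2)$ has no momentum at height
$h_{L_1}(w)+h_{L_2}(w)$.

The first step is a support argument of the kind used for Schr\"odinger and
Klein--Gordon equations in \cite{c}.

\begin{lemma}
If a non-zero sum solves (\ref{hd}), then $M\equiv0$ or $M=\mu e_q$ with
constants $\mu\neq0$ and $q$. If $q=0$ then $\mu$ is real.
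\end{lemma}
\begin{proof}
If $L$ or $R$ vanishes, then $M=m$ and both vanish. So for $M\not\equiv0$,
(\ref{ch}) gives $N(M)+N(L)\subset N(R)$ and $-N(M)+N(R)\subset N(L)$. Thus
$N(L)+N(M)-N(M)\subset N(L)$, and $N(M)$ is a point. If $q=0$, the mean of
$L^\dagger R$ is $\sum L_p^\dagger\hat pL_p/\mu^*$. So $\mu^*(\mu-m)$ is real,
and hence so is $\mu$.
\end{proof}

For $q\neq0$ a translation makes $\mu>0$. When $M\not\equiv0$, put $b=q/2$
and pass to the rotated field $(e_bL,e_{-b}R)$, whose modes obey
\begin{equation}
(\hat p-\hat b)L_p=\mu R_p,\qquad(\check p+\check b)R_p=\mu L_p.
\label{mode}
\end{equation}
Let $W$ be the complex span of the rotated field and its conjugate. If
$\dim W=1$, then (\ref{om}) gives $M=m$, and $\psi$ is a phase times a
Majorana field. So assume $\dim W=2$. For any basis $\Psi_1,\Psi_2$ of $W$,
\begin{equation}
\omega_R\propto\mu-me_{-q},\qquad\omega_L\propto\mu-me_q,
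\label{con}
\end{equation}
with non-zero constant factors. Let $K$ be the convex hull of all momenta
occurring in $W$. Then $K=-K$, and a generic element of $W$ has all these
momenta.

By (\ref{mode}), $L_p$ and $R_p$ vanish together. The \emph{spin} of a mode
is the pair of their directions, or equivalently the directions of the null
vectors $n_L^\mu=L_p^\dagger\bar\sigma^\mu L_p$ and
$n_R^\mu=R_p^\dagger\sigma^\mu R_p$.

\begin{lemma}\label{Lm}
(a) If $b=0$, a mode has $p^2=\mu^2$, and $n_L,n_R$ span a timelike plane
containing $p$. A line contains at most two momenta.

(b) If $b\neq0$ and $p\notin\R b$, the amplitude at $p$ is unique up to a
factor. The plane $\Pi(p)={\rm span}(p,b)$ is timelike or null, contains
$n_L,n_R$, and equals ${\rm span}(b,n_L,n_R)$.

(c) Amplitudes belonging to distinct momenta on a line are linearly
independent, unless $b\neq0$ and the line lies in a plane containing $\R b$.
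\end{lemma}
\begin{proof}
Part (a) is clear in the rest frame, where $R_p=\pm L_p$.

For (b), $L_p$ is an eigenvector of the non-zero traceless matrix
$S=\check b\hat p-\check p\hat b$, with real eigenvalue $\mu^2-p^2+b^2$. As
$S^2=4[(p\cdot b)^2-p^2b^2]$, the plane is not spacelike. The matrix $S$
generates the boosts or null rotations of this plane, so its eigenvectors are
the spinors of the null directions in the plane. The same holds for $R_p$. If
$b,n_L,n_R$ were all parallel, $b$ would drop out of (\ref{mode}),
contradicting (a).

For (c), the determinant of (\ref{mode}) is
$Q(p)=(p+b)^2(p-b)^2-2\mu^2(p^2-b^2)+\mu^4$. Let $p$ be a momentum. If
$Q(p+ty)\not\equiv0$, the amplitudes are eigenvectors of a regular matrix
pencil for distinct eigenvalues, hence independent. If $Q(p+ty)\equiv0$, the
coefficients of $t^4$ and $t^2$ give $y^2=0$ and, say, $(p-b)\cdot y=0$, so
$(p-b)^2\leq0$. The coefficient of $t$ is then $4(b\cdot y)[(p-b)^2-\mu^2]$,
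whence $b\cdot y=p\cdot y=0$. This is impossible for $b=0$. For $b\neq0$ it
gives $p\in\R b$ or, since $\Pi(p)$ contains a null vector, $y\in\Pi(p)$.
\end{proof}

The next two lemmas describe what happens on an edge of a polytope, and how
the edges control the remaining modes.

\begin{lemma}\label{Le}
Let $\Psi_1,\Psi_2$ be non-zero sums of modes (\ref{mode}) with
$\omega_L=\omega_R=0$. Suppose their momenta lie on two distinct parallel
lines, and that each has linearly independent amplitudes. Then either all
modes have the same spin (the \emph{flat} case), or each field has exactly
two modes, all of $L_j,R_j$ are primitive, and
\begin{equation}
L_1=c_Le_dL_2,\quad R_1=c_Re_dR_2,\quad\hat dL_2=\mu(\rho-1)R_2,\quad
d^2=-\mu^2\frac{(\rho-1)^2}{\rho}
\label{rig}
\end{equation}
with constants $d,c_L,c_R$ and $\rho=c_R/c_L\neq1$ (the \emph{rigid} case).
\end{lemma}
\begin{proof}
Let $y$ be the direction of the lines and $d$ the difference of the first
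momenta along $y$; these vectors are independent. Write $L_1=H_LL_2$ and
$R_1=H_RR_2$, with quotients of sums $H_L,H_R$. Then
$i\partial H_{L,R}=(d+\eta_{L,R}\,y)H_{L,R}$ for scalar functions
$\eta_{L,R}$. With $\rho=H_R/H_L$, comparing the equations of the two fields
gives
\[
(\hat d+\eta_L\hat y)L_2=\mu(\rho-1)R_2,\qquad
(\check d+\eta_R\check y)R_2=\mu(\rho^{-1}-1)L_2.
\]
Eliminating $R_2$ shows that
$(\eta_L-\eta_R)(\check d\hat y-\check y\hat d)L_2$ is proportional to $L_2$.
If $\eta_L\not\equiv\eta_R$, then $L_2$ is an eigenvector of a constant
non-scalar matrix and has constant direction. So has $R_2$, and we are in the
flat case.

Otherwise $\rho$ is constant and $(L_1,R_1/\rho)=H_L\Psi_2$. Since the
amplitudes of $\Psi_2$ are independent, some linear combination of its
components is a monomial, so $H_L$ is a sum. By symmetry so is $1/H_L$. Hence
$H_L=c_Le_d$ and $\eta_L=\eta_R=0$. If $\rho=1$, then
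$\hat dL_2=\check dR_2=0$, which is flat. If $\rho\neq1$, then (\ref{rig})
holds and $L_2,R_2$ are related by a constant invertible matrix. So the left
amplitudes are independent, as are the right ones. There are then at most two
modes, and a single mode is flat.
\end{proof}

\begin{lemma}\label{Lc}
Let $\pi$ be the projection along a line $\ell$ through the origin. Let
$L,\Theta$ be two-component sums such that $\det(\Theta,L)$ has its momenta
in $\ell$. Suppose that $P=\pi N(L)$ satisfies $P=-P$ and $\dim P\geq2$, and
that the part of $L$ over each edge of $P$ is a primitive sum times a scalar
sum with momenta in $\ell$. If the momenta of $\Theta$ project into $P$ and
avoid its edges, then $\Theta=0$.
\end{lemma}
\begin{proof}
Suppose $\Theta\neq0$, and use only forms vanishing on $\ell$. If $w$ exposes
an edge $E$ of $P$, then $h_\Theta(w)+h_L(w)>0$, because $\Theta$ avoids
$-E$. So $\Theta^w$ is a multiple of the primitive factor of $L^w$, and
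$\pi N(\Theta^w)$ contains a translate of $E$. Along a generic line $w'+tw$
of forms, every jump in the slope of $h_L$ is therefore matched by a jump at
least as large for $h_\Theta$, and $h_\Theta-h_L$ is convex in $t$. But
$\Theta$ avoids the vertices of $P$, so this function has positive slope at
$-\infty$ and negative slope at $+\infty$, a contradiction.
\end{proof}

\subsection{Matter Field Equations}
We now treat each possible effective mass. The main work is to show that,
apart from the Majorana fields and one further family, all momenta lie in a
plane.

\paragraph{Vanishing mass.}
Let $M\equiv0$. Then $\phi_1=L$ and $\phi_2=\varepsilon R^*$ are free
left-handed Weyl fields with $\det(\phi_1,\phi_2)=m/2\lambda$. Their non-zero
momenta are null, and the direction of an amplitude determines, and is
determined by, the line of its momentum. Taking the mean of the determinant
shows that the constant terms of $\phi_1,\phi_2$ are independent. So every
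non-zero combination of them has the momentum $0$.

Suppose the convex hull of all momenta has dimension at least two. It then
has an edge $[p,p_2]$ whose line misses the origin, exposed by a form $w$ of
positive height. A generic combination $\phi$ has a primitive top part with
the two momenta $p,p_2$. Choose a combination $\phi'\neq0$ with no mode at
$p$. Its height is non-negative, so $\phi'^w$ is a scalar sum times $\phi^w$.
The first and last momenta of $\phi'^w$ therefore have the form $\tau p$ and
$\tau'p_2$, and differ by $\kappa(p_2-p)$ with $\kappa\geq1$. Hence
$\tau=\tau'=\kappa$. Since $p$ has maximal height, $\tau=1$, contradicting the
choice of $\phi'$.

All momenta thus lie on one null line, which we take to be $\R(1,0,0,-1)$.
Only the upper components of $\phi_1,\phi_2$ then vary, and constancy of the
determinant gives
\begin{equation}
L=(L_0^\up+fL_0^\dn,\,L_0^\dn),\qquad R=(R_0^\up,\,R_0^\dn-f^*R_0^\up),\qquad
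2\lambda L_0^\dagger R_0=-m,
\label{F4}
\end{equation}
with constant $L_0,R_0$ and an arbitrary sum $f(x^0+x^3)$ of zero mean.

\paragraph{Constant mass.}
Let $q=0$ and suppose $\dim K\geq3$. We call $p^2=\mu^2$ the shell, and note
that
\begin{equation}
p,\ p',\ p+y,\ p'+y\ \text{ on the shell}\quad\Longrightarrow\quad
y\cdot(p-p')=0.
\label{rect}
\end{equation}
For a basis of $W$ put $A=N(\Psi_1)$ and $B=N(\Psi_2)$. Call a vertex $p+p'$
of $A+B$, with $p\in A$ and $p'\in B$, \emph{reduced} if $\Psi_1$ has no mode
at $p'$ and $\Psi_2$ has none at $p$.

\begin{lemma}\label{Lr}
At a reduced vertex, the top parts along every edge of $A+B$ are rigid.
\end{lemma}
\begin{proof}
\emph{Step 1: the origin is in the relative interior of $A+B$.} For any $w$,
one of the two heights equals $H=\max_Kw$ and the other is at least $-H$.
Suppose they add up to zero, say with $w=-H$ on $B$. If $H=0$, then $w$
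vanishes on $K$. If $H>0$, then $\Psi_2^c$ has no mode at $p'$, so it is
proportional to $\Psi_1$ and $w=H$ on $A$. In both cases $w$ vanishes on
$A+B$, which proves the claim.

By (\ref{con}), the top parts on every proper face therefore have
$\omega_L=\omega_R=0$. If $T$ is the linear span of $A+B$, then
$K\subset\R p+T$, so $\dim T\geq2$. The modes at $p,p'$ have the same spin,
and so lie in the timelike plane $\Pi$ which it determines. Put $d=p-p'$.
Along an edge at $p+p'$, the lines through $p$ and $p'$ are distinct, since
the vertex is reduced and a line has at most two points on the shell. So
Lemma \ref{Le} applies.

\emph{Step 2: the neighbours of a flat edge.} Suppose an edge is flat, with
direction $y$ and other end $p_2+p_2'$. All four momenta lie in $\Pi$. If
$\dim T=2$, then $T=\Pi$ and $K\subset\Pi$, which is excluded. So the edge
lies in a proper two-dimensional face. This face is not contained in $\Pi$,
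because its plane misses the origin. Replace $\Psi_1,\Psi_2$ by their top
parts on it.

Let $y_1,y_2\notin\Pi$ be the vectors of the other edges of the face leaving
$p+p'$ and $p_2+p_2'$. Lemma \ref{Le} applies to them, since $d$ and
$d_2=p_2-p_2'$ are non-zero vectors of $\Pi$. They leave $\Pi$, so they are
rigid, and (\ref{rect}) gives $y_1\cdot d=y_2\cdot d_2=0$. On the other hand
$y\cdot d\neq0$. Otherwise $y$ would be parallel to $p+p'$, which is also
orthogonal to $d$ in $\Pi$, and the line of the edge would contain the
origin. Likewise $y\cdot d_2\neq0$.

Choose a frame in which $\Pi$ is the $(0,3)$ plane and the modes of the flat
edge have only upper components. Write $L_1=(\alpha,\gamma)$ and
$L_2=(\beta,\delta)$, so that $\alpha\delta=\beta\gamma$. Here $\gamma\neq0$,
by primitivity on the rigid edges. For a generic form exposing $p+p'$, the
top momenta of $\alpha,\beta$ are $p,p'$. Those of $\gamma,\delta$ are then
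$p+y'$ and $p'+y'$, with some $y'\neq0$ parallel to the face. By (\ref{rect})
$y'\cdot d=0$, so $y'$ is parallel to $y_1$, and hence $y'=y_1$. The same
reasoning applies at the other end, and to the right-handed components.

Let $w$ expose the flat edge. We have found the first and last momenta of the
four top parts, each of which has at most two modes:
\[
\begin{array}{c|cc|cc}
&\text{first}&\text{ratio}&\text{last}&\text{ratio}\\ \hline
\alpha^w&p&p_+/\mu&p_2&p_{2+}/\mu\\
\beta^w&p'&p'_+/\mu&p_2'&p'_{2+}/\mu\\
\gamma^w&p+y_1&-\mu/p'_+&p_2+y_2&-\mu/p'_{2+}\\
\delta^w&p'+y_1&-\mu/p_+&p_2'+y_2&-\mu/p_{2+}
\end{array}
\]
The ratio is that of the corresponding right-handed coefficient to the
left-handed one. In the first two rows it comes from (\ref{mode}). In the
last two it comes from (\ref{rig}): on a rigid edge $R_j$ is a constant
multiple of ${\rm diag}(d_+,d_-)L_j$, and $d_-/d_+=-\mu^2/(p_+p'_+)$.

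\emph{Step 3: a flat edge is impossible.} Divide each top part by its first
mode and write $z^t=e_{ty}$. Then $\alpha^w\delta^w=\beta^w\gamma^w$ reads
\begin{equation}
(1+c_1z^{t_1})(1+c_4z^{t_4})=(1+c_2z^{t_2})(1+c_3z^{t_3}),\qquad t_j\geq0,
\label{bin}
\end{equation}
where a factor with $t_j=0$ is understood to be $1$. Put $\xi=p_{2+}/p_+$ and
$\xi'=p'_{2+}/p'_+$. By the table, the right-handed identity is (\ref{bin})
with coefficients $\xi c_1,\ \xi'c_2,\ c_3/\xi',\ c_4/\xi$. If $t_1>0$, then
$\xi\neq1$, so the two ratios in the last row differ and $t_4>0$. Likewise
$t_2>0$ implies $t_3>0$. Exchanging the fields if necessary, assume $t_1>0$.

If $t_2>0$, comparison of exponents gives $\{t_1,t_4\}=\{t_2,t_3\}$. By
(\ref{rect}), $t_1=t_2$ would give $y\cdot d=0$, which is false. Similarly
$t_1=t_3$ would give $y\cdot y_1=0$. Then $y_1$ would be orthogonal to $\Pi$,
hence spacelike, and $(p+y_1)^2<\mu^2$, which is also false.

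If $t_2=0$, the right side has at most two terms. So $t_1=t_4$ and
$c_1+c_4=\xi c_1+c_4/\xi=0$, whence $\xi=-1$ and $p_2=-p$. Both $p'+y_1$ and
$p'+y_1-2p$ are then on the shell. This forces $p'+y_1=p$, contradicting
$y_1\notin\Pi$.
\end{proof}

Now let $p$ be the top vertex of $K$ for a generic form $w_0$. Since
$\omega_L$ has no momentum $2p$, some $\Psi_2\neq0$ in $W$ has no mode at
$p$. Complete it to a basis, let $p'$ be its top momentum, and put $d=p-p'$.
Then $w_0(d)>0$, and $d^2\neq0$ because $d$ is a chord of the shell.

We claim that the top momenta of $\Psi_1$ and $\Psi_2$ differ by $d$ for
every generic $w$ with $w(d)>0$. Join $w_0$ to $w$ by a generic segment,
along which the top momenta change only across edges. If the claim holds
before such a change, then $\Psi_2$ is strictly lower than $\Psi_1$ there. We
can therefore make the vertex reduced by subtracting a multiple of $\Psi_2$
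from $\Psi_1$, without altering the top parts. By Lemma \ref{Lr} both top
momenta move by the same vector, which proves the claim.

Let $w$ tend to the form $n(p)=\pm d\cdot p$ that has $n(d)>0$. If $p$ and
$p-d$ are on the shell, then $n(p)=n(d)/2$. So $\max_Kn=n(d)/2$ and
$h_{\Psi_2}(n)=-n(d)/2$. Since $K=-K$, all momenta of $\Psi_2$ lie in the
hyperplane $d\cdot p=-d^2/2$.

We may now take $\Psi_1=\Psi_2^c$, whose momenta lie in the opposite
hyperplane. Every vertex is then reduced and every edge rigid. As the edge
graph is connected, $d,c_L,c_R$ are the same on all edges, and $-B=A=B+d$.
Lemma \ref{Lc}, with $\ell=\R d$ and $\Theta=e_{-d}L_1-c_LL_2$, gives
$\Theta=0$, and the same holds for the right-handed parts. So (\ref{rig})
holds for the whole fields. In particular $\omega_R=0$ and $\mu=m$.

Conjugating $R_1=c_Re_dR_2$ gives $c_Lc_R^*=1$. Hence $\rho>0$ and $d$ is
spacelike. Take it along the third axis and put $r=d^3/[m(\rho-1)]$, so that
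$r^2=1/\rho$. Then $R_2=r\sigma_3L_2$, and every momentum has
$p^3=-d^3/2$. The relation $\varepsilon R_2^*=c_Le_dL_2$ and the field
equation show that, up to a constant phase, $\Psi_2$ is
\begin{equation}
\begin{gathered}
L=e^{i\kappa x^3}(g,\,g^*),\qquad R=re^{i\kappa x^3}(g,\,-g^*),\qquad
\kappa=\tfrac m2(r-r^{-1}),\\
i\partial_0g-i(\partial_1-i\partial_2)g^*=\tfrac m2(r+r^{-1})\,g.
\end{gathered}
\label{F2}
\end{equation}
Here $r\neq0,\pm1$ is real and $g(x^0,x^1,x^2)$ is a sum. The conjugate field
has the same form with $r^{-1}$ in place of $r$. Since
$\psi=a\Psi_2+a'\Psi_2^c$ with $|a|\neq|a'|$, the field $\psi$ is an
$SU(1,1)$ image of (\ref{F2}).

\paragraph{Rotating mass.}
Let $q\neq0$, let $\pi$ project along $\R b$, and suppose $\dim\pi K\geq2$.

First, no $\Psi_2\neq0$ in $W$ has all its projected momenta in a proper face
of $\pi K$. Otherwise $\Psi_1=\Psi_2^c$ would lie over the opposite face, and
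$\pi N(\Psi_1)$ would not be a point. A generic form close to one that
vanishes on $b$ would then select top momenta $p,p'$ with $\pi(p+p')\neq0$.
By (\ref{con}) the two modes have the same spin, so $\Pi(p)=\Pi(p')$ by Lemma
\ref{Lm}(b). Then $\pi p$ and $\pi p'$ are parallel and lie in opposite
faces, so $\pi(p+p')=0$, a contradiction.

Let $E$ be an edge of $\pi K$, exposed by a generic form $w$ vanishing on
$b$. By what we have just shown, the top parts of any basis have
$\omega_L=\omega_R=0$. They lie in planes parallel to both $b$ and $E$.
Regard $b$ as pointing upwards, and let $[p,p_2]$ be an edge of the upper
boundary of the face of $K$ over $E$. Take $\Psi_1$ generic and
$\Psi_2\neq0$ with no mode at $p$, and take top parts once more, along this
edge. The first and last momenta $p',p_2'$ of $\Psi_2$ carry the spins found
at $p$ and $p_2$. So $p'\in\Pi(p)$ and $p_2'\in\Pi(p_2)$.

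The line of $E$ misses the origin, so these two planes differ and neither
contains $y=p_2-p$. Hence the spins differ and $p'\neq p_2'$. The lines
$p+\R y$ and $p'+\R y$ are distinct, because $p'\neq p$. The first lies in no
plane containing $\R b$. Nor does the second, since that plane would be
${\rm span}(b,y)$, which meets $\Pi(p)$ and $\Pi(p_2)$ only in $\R b$. By
Lemmas \ref{Lm}(c) and \ref{Le} the edge is rigid. Thus a generic element of
$W$ has a primitive left-handed part on every upper edge.

Take a basis of two generic elements. Over $E$ we have $L_j^w=f_js$ with $s$
primitive. If $\pi N(f_j)$ were not a point, $N(f_j)$ would have an upper
edge, and $L_j$ would not be primitive on the corresponding edge. So, after
moving a monomial into $s$, both $f_j$ have their momenta in $\R b$. Adjacent
edges of $\pi K$ share a vertex, so $f_1/f_2$ is the same over all edges.
Lemma \ref{Lc} gives $f_2L_1-f_1L_2=0$, contradicting (\ref{con}).

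Hence $K$ lies in a plane containing $b$, and it remains to exclude
$K\subset\R b$ and null planes. In these cases all modes off $\R b$ have the
same spin, so only modes on $\R b$ contribute to the momenta $\pm q$ in
(\ref{con}). These are $\pm tb$ with $(t^2-1)b^2=\mu^2$. They can add up to
$\pm2b$ only if $t^2=1$, which is impossible. So the plane is timelike.

\paragraph{Momenta in a plane.}
We are left with $M=\mu e_q$, and with $q$ and all momenta in a timelike
plane, which we take to be the $(0,3)$ plane. Split $q=q_1+q_2$ in this plane
with $q_{1-}=q_{2+}=0$. Returning to the original field, the linear equations
in (\ref{ch}) have the general solution
\begin{equation}
L=(e_{-q_2}F,\,e_{-q_1}\tilde G),\qquad R=(e_{q_1}\tilde F,\,e_{q_2}G).
\label{pl}
\end{equation}
Here $F=\sum u_ke_k$ and $G=\sum v_k^*e_{-k}$, with $k_+k_-=\mu^2$, and the
tilde multiplies a mode of momentum $k$ by $k_+/\mu$. Put $z_k=(u_k,v_k)$ and
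$\langle z,z'\rangle=uu'^*-vv'^*$. Conjugation exchanges $u_k$ and $v_k$, so
$SU(1,1)$ acts on each $z_k$ in its defining representation. The definition
of $M$ becomes
\begin{equation}
\sum_{k,k'}k_+\langle z_k,z_{k'}\rangle e_{k-k'}
=\frac{\mu}{2\lambda}(\mu-me_{-q}).
\label{ort}
\end{equation}

A non-zero difference $k-k'$ determines $k_+-k'_+$ and $k_+k'_+$. So it
arises only from the pairs $(k,k')$ and $(-k',-k)$. For $k'\neq\pm k$, put
$X=\langle z_k,z_{k'}\rangle$ and $Y=\langle z_{-k'},z_{-k}\rangle$. The
coefficients of $e_{k-k'}$ and $e_{k'-k}$ on the left are
\[
k_+X-k'_+Y\qquad\text{and}\qquad(k'_+X-k_+Y)^*.
\]
Both vanish only if $X=Y=0$. For $k'=-k$, either coefficient vanishes exactly
when $\langle z_k,z_{-k}\rangle=0$.

If $q=0$, the $z_k$ are therefore pairwise orthogonal. If all are null they
are proportional, and $\psi$ is a phase times a Majorana field. Otherwise at
most two are non-zero, and $SU(1,1)$ brings them onto the coordinate axes.
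After relabelling,
\begin{equation}
F=ue_k,\qquad G=ve_{k'},\qquad\mu(\mu-m)=2\lambda(k_+|u|^2+k'_+|v|^2).
\label{F3}
\end{equation}

If $q\neq0$, then $e_{-q}$ occurs in (\ref{ort}) and $e_q$ does not. So
$q=k'-k$ with $k'\neq\pm k$, and $X,Y\neq0$, while all other pairs are
orthogonal. The span of $z_k,z_{k'}$ and that of $z_{-k},z_{-k'}$ are thus
orthogonal non-null lines, and every other $z$ vanishes. Bringing these lines
onto the axes, and relabelling $(k,k')$ as $(-k',-k)$ if necessary, we get
\begin{equation}
\begin{gathered}
F=ue_k+u'e_{k'},\qquad G=ve_k+v'e_{k'},\qquad q=k'-k,\\
k'_+uu'^*+k_+vv'^*=0,\qquad k_+uu'^*+k'_+vv'^*=-\frac{\mu m}{2\lambda},\\
k_+(|u|^2+|v|^2)+k'_+(|u'|^2+|v'|^2)=\frac{\mu^2}{2\lambda}.
\end{gathered}
\label{F5}
\end{equation}

\subsubsection{Plane Wave Superpositions}
All cases are now exhausted. Conversely, each field obtained satisfies both
the linear equations and the definition of $M$ in (\ref{ch}). We have proved
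the following.

\begin{theorem}\label{T1}
Let $m>0$ and $\lambda\neq0$. A non-zero finite sum of plane waves solves
(\ref{hd}) if and only if, up to Poincar\'e and $SU(1,1)$ transformations, it
is one of the following:
\begin{enumerate}
\item[(I)] a Majorana solution $\psi=\psi^c$ of the free Dirac equation, with
$M=m$;
\item[(II)] a field (\ref{F2}), with $M=m$;
\item[(III)] a pair (\ref{pl}), (\ref{F3}), with $q=0$, real $M=\mu\neq0$ and
$k^2=k'^2=\mu^2$;
\item[(IV)] a null wave (\ref{F4}), with $M=0$;
\item[(V)] a spiral (\ref{pl}), (\ref{F5}), with $M=\mu e_q$, $\mu>0$,
$k^2=k'^2=\mu^2$ and $k'\neq\pm k$.
\end{enumerate}
\end{theorem}

The main content is that this list is complete; we do not claim that every
entry is new. The waves of \cite{f1} are the case $k=k'$ of (III). That
Majorana fields switch off such interactions is known from \cite{cg,chh}. The
fields (II) are flag-dipoles, a class discussed in \cite{f3}. Solutions of
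nonlinear Dirac equations containing arbitrary functions, as (IV) does, are
constructed in \cite{fz}. A mass $\mu e_q$ is the chiral spiral of mean-field
theory \cite{bu}.

We say that a solution has \emph{positive frequency} if, in some inertial
frame, all its momenta have $p^0>0$.

\begin{theorem}\label{T2}
A non-zero finite sum of plane waves of positive frequency that solves
(\ref{hd}) has exactly one, two or six momenta. If it has two, then in their
centre-of-momentum frame the spins are opposite and lie along the line of
motion. If it has six, then $\sup\nu>m/|\lambda|$. For $\lambda>0$, every
value of $\sup\nu$ above $m/\lambda$ is attained by such a solution with six
momenta.
\end{theorem}
\begin{proof}
The $SU(1,1)$ images of (I) and (II) contain timelike momenta of both time
orientations, and those of (IV) contain the momentum $0$. So the solution has
the form (\ref{pl}). If some $z_k$ had both components non-zero, $L^\up$ and
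$R^\dn$ would contain the opposite momenta $\pm(k-q_2)$. Hence all $z_k$
already lie on the axes, and the solution is (\ref{F3}) or (\ref{F5}) with no
$SU(1,1)$ transformation.

The first is a spin-up wave plus a spin-down wave, both moving along the
third axis. In the second all four amplitudes are non-zero, and the momenta
are $y,\,y\pm q,\,y',\,y'\pm q$, where
\[
(y_+,y_-)=(k'_+,k_-),\qquad(y'_+,y'_-)=(k_+,k'_-).
\]
They are distinct, because $q_+q_-\neq0$ and so $y-y'$ is not parallel to
$q$. Moreover $|\lambda|\sup\nu=\sup|\mu e_q-m|=m+\mu$.

Finally let $\lambda>0$, fix any $\mu>0$, and take $k_+=\mu e^{-\theta}$ and
$k'_+=\mu e^{\theta}$ with $\theta>0$. The second line of (\ref{F5}) gives
\[
uu'^*=\frac{me^{-\theta}}{4\lambda\sinh2\theta},\qquad
vv'^*=-\frac{me^{\theta}}{4\lambda\sinh2\theta}.
\]
With these products fixed, the left side of the third line takes every value
from $2\mu(|uu'|+|vv'|)=\mu m/(2\lambda\sinh\theta)$ upwards. So (\ref{F5})
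is solvable whenever $\mu\sinh\theta\geq m$. The six momenta are
\[
(\mu e^{\pm\theta},\,0,\,0,\,2j\mu\sinh\theta),\qquad j=-1,0,1,
\]
all of positive frequency, and $\sup\nu=(m+\mu)/\lambda$.
\end{proof}

This rule is relativistic, and it is lost in the Schr\"odinger limit
considered in \cite{f1,f2}. The equation
$i\partial_t\phi+\Delta\phi/2m=\lambda(\phi^\dagger\phi)\phi$ has the
solution
\[
\phi=\frac{A}{\sqrt2}\,e^{-i(3\kappa^2/2m+\lambda A^2)t}\,
e^{i\kappa x^1\sigma_1}e^{i\kappa x^2\sigma_2}e^{i\kappa x^3\sigma_3}
\begin{pmatrix}1\\1\end{pmatrix},
\]
since $\phi^\dagger\phi=A^2$ and $\Delta\phi=-3\kappa^2\phi$. For
$\kappa\neq0$ it consists of eight plane waves, at arbitrarily small density.

\section*{Conclusion}
We have classified all finite superpositions of plane waves for the Dirac
equation with torsional self-interaction. At densities up to $m/|\lambda|$,
at most two waves of positive frequency can coexist, and their spins must be
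opposite and directed along their relative motion. For the repulsive
interaction of \cite{f1}, the bound of two waves fails at every higher peak
density, and only through solutions with exactly six waves. This gives an
exact form, and the exact range of validity, of the dynamical exclusion
proposed there. The rule concerns the number and spins of classical waves,
and it does not quantize their amplitudes. Infinite superpositions,
stability, and gravitational or electromagnetic back-reaction are not treated
here.

\begin{thebibliography}{99}
\bibitem{hd} F.~W.~Hehl, B.~K.~Datta, J. Math. Phys. \textbf{12}, 1334 (1971).
\bibitem{f1} L.~Fabbri, \emph{On geometric relativistic foundations of matter
field equations and plane wave solutions}, arXiv:1006.3672.
\bibitem{f2} L.~Fabbri, \emph{Torsionally gravitating charged matter fields
and quanta}, arXiv:1503.05773.
\bibitem{kv} S.~Khanapurkar, A.~Varma, N.~Mittal, N.~Gupta, T.~P.~Singh,
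\emph{Einstein-Cartan-Dirac equations in the Newman-Penrose formalism},
arXiv:1804.11334.
\bibitem{gp} F.~R.~B.~Guedes, N.~J.~Pop{\l}awski, \emph{General-relativistic
wave-particle duality with torsion}, arXiv:2211.03234.
\bibitem{fc} L.~Fabbri, R.~Cianci, \emph{Analytic exact solutions to the
nonlinear Dirac equation}, arXiv:2604.05750.
\bibitem{g} A.~Galindo, Lett. Nuovo Cimento \textbf{20}, 210 (1977).
\bibitem{bc} N.~Boussa\"{\i}d, A.~Comech, \emph{Spectral stability of
bi-frequency solitary waves in Soler and Dirac--Klein--Gordon models},
arXiv:1711.05654.
\bibitem{ehs} T.~Elgindi, W.~Hu, V.~\v{S}ver\'ak, \emph{On 2d incompressible
Euler equations with partial damping}, arXiv:1511.02530.
\bibitem{ky} N.~Kishimoto, T.~Yoneda, \emph{Characterization of
three-dimensional Euler flows supported on finitely many Fourier modes},
arXiv:2110.08039.
\bibitem{c} A.~Comech, \emph{On solutions with compact spectrum to nonlinear
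Klein--Gordon and Schr\"odinger equations}, arXiv:2109.02187.
\bibitem{cg} J.~M.~Chadam, R.~T.~Glassey, Arch. Rational Mech. Anal.
\textbf{54}, 223 (1974).
\bibitem{chh} T.~Candy, S.~Herr, \emph{On the Majorana condition for
nonlinear Dirac systems}, arXiv:1709.09568.
\bibitem{f3} L.~Fabbri, \emph{Spinors beyond Dirac, Weyl and Majorana: the
Flag-Dipoles}, arXiv:2601.16867.
\bibitem{fz} W.~Fushchych, R.~Zhdanov, \emph{Symmetries and Exact Solutions
of Nonlinear Dirac Equations}, arXiv:math-ph/0609052.
\bibitem{bu} M.~Buballa, S.~Carignano, \emph{Inhomogeneous chiral
condensates}, arXiv:1406.1367.
\end{thebibliography}
\end{document}
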